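\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Branch}{{\tt Branch}}

\begin{document}
\parskip 0.1in
\parindent 0em

\title{{\bf The Trade-off Between Advice and Time\\ in Anonymous Graph Exploration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic agent must visit every node of an anonymous $n$-node graph and stop. It receives a binary string of advice, either from a {\em map oracle}, which knows the graph, or from an {\em instance oracle}, which also knows the starting node. Gorain and Pelc asked how long the advice must be if the agent may make only $T$ moves. We give matching bounds for almost the whole range of $T$.

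For $T$ between $\Theta(n^2\log n)$ and $n^4$, the answer is $\log(n^4/T)\pm O(\log\log n)$ bits, for both oracles. Thus $(2+o(1))\log n$ bits from a map oracle already give time $O(n^2\log n)$. This refutes a polynomial lower bound derived by Gorain and Pelc. For time $O(n^2)$, we reduce the advice of the map oracle from $O(n\log n)$ to $O(n)$ bits.

For subquadratic time $T=n^2/k$ and an instance oracle, the answer is $n(\log k-2\log\log k)\pm O(n)$ bits. This determines the optimal time up to a constant factor whenever the advice has at least $Cn$ bits, for a constant $C$. In particular, linear time costs $n\log n-2n\log\log n\pm O(n)$ bits.

{\bf Keywords:} graph exploration, mobile agent, anonymous graph, advice, time trade-off
\end{abstract}

\section{Introduction}

An agent that can recognize nodes explores a graph by depth-first search. An agent that cannot recognize them does not even know when to stop, and has to be told something in advance. This paper determines how the amount of such information governs the speed of exploration.

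We use the model of Gorain and Pelc \cite{GP}. A {\em graph} is simple, connected and undirected, with $n\ge2$ nodes and $m$ edges. Nodes carry no labels. The edges at a node $v$ of degree $d(v)$ have port numbers $0,\dots,d(v)-1$. In one move the agent leaves by a port of its choice, and then sees the degree of the node it reaches and the port of entry. It can therefore retrace its steps. It must visit all nodes and stop, and its {\em time} is the number of moves. Memory and local computation are not restricted.

Before it starts, the agent receives a binary string, the {\em advice}. The advice of a {\em map oracle} is a function of the port-numbered graph, and must work for every starting node. The advice of an {\em instance oracle} is a function of the {\em instance}, that is, of the graph together with the starting node. The question posed in \cite{GP} can be put as follows.
\begin{quotation}
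Given $n$ and $T$, how many bits of advice let a deterministic agent explore every $n$-node graph in time $T$?
\end{quotation}

Our lower bounds hold for the stronger instance oracle, even if the agent knows $n$ and $T$. In our upper bounds, whatever the agent needs to know about $n$ and $T$ is counted as advice. Logarithms are binary, and $C$ denotes a sufficiently large absolute constant.

\subsection{Our results}

The optimal size of advice is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Time & Size of advice & Oracle & Theorem\\
\hline
$Cn^2\log n\le T\le n^4$ & $\log(n^4/T)\pm O(\log\log n)$ & both & \ref{th:poly}\\
$T=Cn^2$ & $O(n)$ (upper bound) & both & \ref{th:map}\\
$T=n^2/k$, \ $4\le k\le n/32$ & $n(\log k-2\log\log k)\pm O(n)$ & instance & \ref{th:inst}\\
\hline
\end{tabular}
\end{center}

As the number $b$ of bits grows, the optimal time goes through three phases. First, up to polylogarithmic factors, every bit halves it, from $n^4$ down to $n^2$. Then it stays at $n^2$, up to a logarithmic factor, while $b$ grows from about $2\log n$ to $n$. Finally, for $b=\beta n$ with $\beta\ge C$, the optimal time with an instance oracle is
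$$\Theta\Big(n+\frac{n^2}{\beta^2\,2^{\beta}}\Big).$$
For hamiltonian graphs, we show that advice of size $o(n\log n)$ forces time $n^{2-o(1)}$. The bound in \cite{GP} was $n+n^{\epsilon}$, for any $\epsilon<1$.

The main open problem of \cite{GP} is the size of advice that a map oracle needs for time $O(n^2)$. It was placed there between $n^{\delta}$, for any $\delta<1/3$, and $O(n\log n)$. We show that $O(n)$ bits suffice. We also show that $n$ bits are necessary for time $2^{-13}n^2$, and that $(2+o(1))\log n$ bits are necessary and sufficient for time $Cn^2\log n$. So the advice jumps from logarithmic to linear within a logarithmic factor of time.

This requires a correction to \cite{GP}. The proof of Theorem 3.2 there (in the arXiv numbering) derives time $n^{2+\Omega(1)}$ for advice of size $n^\delta$, which contradicts our Theorem \ref{th:poly}. That proof fixes a family of graphs from \cite{BRT} before the agent's port sequence is known, whereas the graph in \cite{BRT} depends on the sequence. The $\Omega(n^2)$ bound of \cite{GP} for a map oracle with unlimited advice rests on the same step. We use neither statement.

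Two things are left open. We do not locate the jump inside the window between $n^2$ and $n^2\log n$, so we answer the problem of \cite{GP} only up to that factor in time. And for a map oracle in subquadratic time we prove only the lower bound.

\subsection{Related work}

Gorain and Pelc \cite{GP} showed that the threshold for polynomial time is $\log\log\log n-\Theta(1)$ bits. They also showed that an instance oracle achieves linear time with $O(n\log n)$ bits, and that $o(n\phi(n))$ bits force time $\Omega(n^2/2^{\phi(n)})$. Exploration with advice has been studied in the competitive setting for trees \cite{FIP2} and for labeled weighted graphs \cite{DKM}.

If a bound on $n$ is known, exploration can follow a universal traversal sequence \cite{AKLLR} or a universal exploration sequence \cite{Kou,Re}. Borodin, Ruzzo and Tompa \cite{BRT} proved that universal traversal sequences for dense graphs have length $\Omega(n^4)$, and Beame et al.\ \cite{BBRRT} used the same method against graph automata. The Metropolis walk has hitting time $O(n^2)$ \cite{NOSY,Kos}, and Kosowski \cite{KosH} used it for deterministic exploration in time $O(n^4\log n)$. Tools from this area were recently applied to rendezvous \cite{Pat}. Section \ref{sec:poly} is a short combination of these ideas with the standard replacement of random bits by a short list of random strings \cite{AKLLR,New,BKKK}.

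The main new ideas are in Section \ref{sec:fast}. One is a branching search that traces a spanning tree with probability $2^{-O(n)}$. The other lets an agent that does not know its position learn the ports of that tree. The search gives an edge $uv$ the weight $1/\min(d(u),d(v))$, as in the random walk of \cite{ACD,DF}. Its analysis uses a weak form of Kostochka's bound on the number of spanning trees \cite{Kost}, which we prove for completeness.

Fraigniaud, Ilcinkas and Pelc \cite{FIP1} found spanning trees with short port numbers when each edge may use the smaller of its two ports. We need a version in which the port at the child is prescribed. Hiding nodes on the edges of a clique, as we do in Section \ref{sec:inst}, also goes back to \cite{FIP1}.

\section{Exploration in polynomial time}\label{sec:poly}

We describe our algorithms as procedures that read a random {\em tape}, drawn from a finite set. The advice tells the agent which tape to use.

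\begin{lemma}\label{lem:list}
Let $\cal I$ be a finite set of inputs, and for each input let some tapes be declared good. Suppose that, for each input, a random tape fails to be good with probability at most $f$. If $f^K|{\cal I}|<1$, then some list of $K$ tapes contains a good tape for every input.
\end{lemma}
\begin{proof}
Draw $K$ tapes independently. The probability that some input has no good tape among them is at most $f^K|{\cal I}|$.
\end{proof}

Given the parameters that define $\cal I$ and the procedure, the agent and the oracle can both find the lexicographically first shortest such list by exhaustive search. The advice consists of these parameters and a position in the list.

An instance with at most $N$ nodes is described by an $N\times N$ table that gives the neighbor, if any, behind each port. Hence there are at most $(N+1)^{N^2}$ such instances. Taking $K=\lceil 2^\lambda(1+\ln|{\cal I}|)\rceil$, we obtain the following rule:
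\begin{quote}
$(*)$ \ If, for each of a set of $n$-node inputs, a random tape is good with probability at least $2^{-\lambda}$, then a good tape can be named with $\lambda+O(\log n)$ bits.
\end{quote}

\begin{lemma}\label{lem:polyub}
If $Cn^2\log n\le T\le n^4$, then a map oracle permits exploration in time $T$ with $\log(n^4/T)+O(\log\log n)$ bits of advice.
\end{lemma}
\begin{proof}
Let $N\ge n$. In one step of the Metropolis walk, the agent at $u$ takes a uniformly random port and reaches a node $v$. It stays there with probability $\min(1,d(u)/d(v))$, and otherwise returns to $u$. A step takes at most two moves. It can be driven by two numbers that are uniform in $\{0,\dots,N!-1\}$.

This is the random walk on a network in which the edge $uv$ has conductance $1/\max(d(u),d(v))$, and loops bring the total conductance at each node to 1. The commute time between two nodes is thus $n$ times their effective resistance \cite{CRRST}. Every node is adjacent to at most three nodes of a shortest path, so the degrees along such a path sum to at most $3n$. The resistance of the path is therefore at most $6n$, and all hitting times are at most $6n^2$.

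By Markov's inequality, a block of $12N^2$ steps misses a given node with probability at most $1/2$, wherever it begins. Consider tapes of $j\ge4\log N$ blocks. Call a tape good for a graph if it makes the agent visit all nodes from every starting node. A random tape fails to be good with probability at most $N^22^{-j}\le2^{-j/2}$. By Lemma \ref{lem:list}, a list of
$$K=\lceil 2(N^2\log(N+1)+1)/j\rceil$$
tapes serves all graphs with at most $N$ nodes. The time is at most $24N^2j$.

Now let $N$ be the power of two with $n\le N<2n$. Let $j$ be the largest power of two with $24N^2j\le T$. Then $j\ge4\log N$ and $K=O(n^4\log n/T)$. The parameters $N$ and $j$ take $O(\log\log n)$ bits.
\end{proof}

The matching lower bound applies the method of \cite{BRT} to all advice strings at once.

\begin{lemma}\label{lem:polylb}
If an instance oracle permits exploration of all $n$-node graphs in time $T$ with at most $b$ bits of advice, then $2^bT=\Omega(n^4)$.
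\end{lemma}
\begin{proof}
Let $s=\lfloor(n-1)/4\rfloor\ge2$. Let $H$ be the complete bipartite graph with sides $\{u_0,\dots,u_{s-1}\}$ and $\{w_0,\dots,w_{s-1}\}$. Give the edge $u_iw_j$ the port $(j-i)\bmod s$ at both ends.

In an $s$-regular graph in which each edge has equal ports at its two ends, the agent's observations are determined by its own moves. Each advice string therefore determines one sequence of ports for all such graphs. Truncate these sequences to $T$ moves, and follow all of them in $H$ from $u_0$. There are fewer than $2^{b+1}$ of them, so some edge $e$ is traversed at most $2^{b+1}T/s^2$ times in total. Suppose that this number is less than $(s-1)^2$.

Fix a spanning tree of $H$ that contains $e$. Let $x$ assign an element of $\mathbb{F}_2$ to each edge, with value 0 on the tree. There are $(s-1)^2$ free values. The graph $H_x$ has nodes $(v,z)$, for $v\in H$ and $z\in\mathbb{F}_2$. For each edge $vw$ of $H$ and each $z$, it has an edge from $(v,z)$ to $(w,z+x_{vw})$, with the same port. It is connected if $x\ne0$.

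When a fixed port sequence is followed from $(u_0,0)$, the first coordinate follows the walk in $H$, and the second is a linear function of $x$. Require the second coordinate to be 0 at every traversal of $e$. This homogeneous system has fewer equations than unknowns, so it has a solution $x\ne0$. In $H_x$, no sequence traverses the copy of $e$ with second coordinate 1.

Subdivide this copy by $n-4s\ge1$ new nodes, keeping the ports at its ends. In the resulting $n$-node graph, the first $T$ moves from $(u_0,0)$ are the same as in $H_x$, whatever the advice. They miss the new nodes, a contradiction. Hence $2^{b+1}T\ge s^2(s-1)^2$.
\end{proof}

The two lemmas give the first part of the trade-off.

\begin{theorem}\label{th:poly}
For $Cn^2\log n\le T\le n^4$, the optimal size of advice for exploration in time $T$ is $\log(n^4/T)\pm O(\log\log n)$, for both oracles.
\end{theorem}

For $j$ of order $N^2\log N$, the list in Lemma \ref{lem:polyub} has a single tape. For fixed $\epsilon>0$, a bound $N$ with $n\le N=O(n^{1+\epsilon/5})$ can be given with $\log\log\log n+O(1)$ bits, and yields time $O(n^{4+\epsilon})$. So the triple-logarithmic threshold of \cite{GP} applies to every exponent above 4, and by Lemma \ref{lem:polylb} to no exponent below 4.

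\section{Fast exploration}\label{sec:fast}

The algorithms of \cite{GP} receive a spanning tree with all its ports, at a cost of $\log n$ bits per node. We let the agent find most of this information itself. We begin with two facts about spanning trees.

\begin{lemma}\label{lem:trees}
Let $r$ be any node of a graph $G$.\\
1. $G$ has a spanning tree rooted at $r$ with $\sum_{v\ne r}\log(1+p(v))\le8n$, where $p(v)$ is the port at $v$ that leads to its parent.\\
2. $G$ has at least $2^{-12n}\prod_{v\ne r}d(v)$ spanning trees.
\end{lemma}
\begin{proof}
Add the nodes one at a time, starting with $r$. The {\em frontier} is the set of nodes that have not been added but have an added neighbor. At each step, add a uniformly random node of the frontier. A node is {\em reached} if it has been added or lies in the frontier. Let $new(v)$ be the number of nodes that enter the frontier when $v$ is added. Then $\sum_v new(v)\le n$, so at most $2n/t$ nodes have $new(v)\ge t/2$.

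{\bf Claim.} Let $v\ne r$, let $S$ be a nonempty set of neighbors of $v$, and let $j\ge1$ be an integer. The probability that $new(v)<|S|/2$ and fewer than $j$ nodes of $S$ precede $v$ is at most $2j/|S|$.

We may assume $j\le|S|/2$. If $new(v)<|S|/2$, then more than half of $S$ is reached before $v$ is added. Consider the first moment at which $v$ is in the frontier and more than half of $S$ is reached, and condition on the history up to this moment. Suppose that $\sigma$ nodes of $S$ are reached, and that $i$ of them have been added. The other $\sigma-i$ and $v$ will be added in uniformly random relative order. The event in the claim requires that $i<j$ and that $v$ be among the first $j-i$ of them. This has probability at most $(j-i)/(\sigma-i+1)\le j/(\sigma+1)\le2j/|S|$, which proves the claim.

For $v\ne r$, let $a(v)\ge1$ be the number of neighbors that precede $v$. Let $p(v)$ be the least port leading to one of them. Fix an integer $t\ge1$.

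If $1+p(v)>t$, then none of the neighbors behind ports $0,\dots,t-1$ precedes $v$. Apply the claim to these $t$ neighbors, with $j=1$. The expected number of such nodes $v$ is at most $2n/t+2n/t=4n/t$.

If $d(v)/a(v)>t$, then $d(v)>t$ and $a(v)<\lceil d(v)/t\rceil\le2d(v)/t$. Apply the claim to all neighbors of $v$, with $j=\lceil d(v)/t\rceil$. The expected number of such nodes $v$ is at most $2n/t+4n/t=6n/t$.

For $y\ge1$, the number of $t\in\{1,2,4,\dots\}$ with $t<y$ is at least $\log y$. Summing over these $t$ gives
$$\mathbb{E}\sum_{v\ne r}\log(1+p(v))\le8n
\qquad\mbox{and}\qquad
\mathbb{E}\sum_{v\ne r}\log\frac{d(v)}{a(v)}\le12n .$$
In any of these orders, choosing an earlier neighbor as the parent of each $v\ne r$ gives a spanning tree. The choice $p(v)$, in a suitable order, proves part 1. Different choices give different trees, so there are at least $\prod_{v\ne r}a(v)$ spanning trees. A suitable order now proves part 2.
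\end{proof}

We next define a randomized procedure $\Branch(q)$, for a rational $0<q\le1$ and known $n$. Its tape consists of independent numbers $\xi(i,p)$, uniform in $[0,1]$, for $1\le i\le n$ and $0\le p<n$. They are compared with only finitely many thresholds, so the set of tapes may be taken to be finite. For adjacent nodes $u,v$, put
$$\omega(u,v)=\frac12\min\Big(q,\ \frac1{\min(d(u),d(v))}\Big).$$
We say that row $i$ of the tape {\em chooses} the port $p$ at $u$, leading to $v$, if $\xi(i,p)\le\omega(u,v)$.

The procedure is recursive, and its first call is made at the starting node. The $i$-th call, made at a node $u$, does the following.
\begin{enumerate}
\item For each port $p$ at $u$ with $\xi(i,p)\le q$, the agent {\em probes} $p$: it takes the port, reads the degree and returns. It now knows which ports at $u$ are chosen by row $i$.
\item For each chosen port, in increasing order, the agent takes the port, makes a recursive call and returns.
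\end{enumerate}
The agent stops if it would have to make more than $n$ calls.

Let $Y$ be a spanning tree rooted at the starting node. List its nodes $v_1,\dots,v_n$ in preorder, with children ordered by port number. The tape {\em traces} $Y$ if, for each $i$, the ports at $v_i$ chosen by row $i$ are exactly those that lead to the children of $v_i$. In this case the calls are made at $v_1,\dots,v_n$, and the graph is explored.

\begin{lemma}\label{lem:branch}
For every instance, the tape of $\Branch(q)$ traces some spanning tree with probability at least
$$2^{-15n}\prod_v\min(1,q\,d(v)).$$
Conditioned on this event, the time is at most $8mq+4n$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Call an ordered pair of adjacent nodes an {\em arc}. Summing over all arcs,
$$\sum_{(u,v)}\omega(u,v)\le\frac12\sum_{(u,v)}\Big(\frac1{d(u)}+\frac1{d(v)}\Big)=n .$$
Fix $Y$, with root $r$. The tape traces $Y$ if each of the $n-1$ arcs from a parent to a child is chosen, and no other arc is. These conditions concern distinct entries of the tape. The arc into a child $v$ has $\omega\ge\frac12\min(q,1/d(v))$. Also $1-y\ge4^{-y}$ for $0\le y\le1/2$. So the tape traces $Y$ with probability at least
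$$4^{-n}\,2^{-n}\prod_{v\ne r}\min\big(q,1/d(v)\big).$$
The execution determines the traced tree, so these events are disjoint for different $Y$. Multiplying by the number of spanning trees from Lemma \ref{lem:trees} gives the first statement.

Condition on tracing $Y$. An arc that is not chosen is probed with probability $(q-\omega)/(1-\omega)\le q$. There are $2m$ arcs, so with probability at least $1/2$ at most $4mq$ such arcs are probed. Each probe takes two moves. Probing and traversing the arcs of $Y$ takes $4(n-1)$ more.
\end{proof}

By $(*)$, the case $q=1$ already shows that $O(n)$ bits from an instance oracle give time $O(m)$, the time of depth-first search in a labeled graph.

\subsection{Map oracle}

A map oracle can supply a tape that traces a tree from a fixed root $r$, but the agent does not know where $r$ is. Running $\Branch(1)$ from $n$ candidate positions would take time $\Theta(nm)$. Instead, the agent learns the ports of the tree one node at a time, and keeps what it has learned when it abandons a candidate. The advice must prevent it from learning something false at a wrong candidate. This is affordable because each wrong candidate is dangerous at only one step.

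\begin{theorem}\label{th:map}
A map oracle permits exploration in time $O(n^2)$ with $O(n)$ bits of advice.
\end{theorem}
\begin{proof}
The oracle fixes a node $r$. The advice contains $n$ and three further parts.

{\em Part 1: candidates.} The oracle takes the tree of Lemma \ref{lem:trees}(1). It sends the shape of this tree in $2n$ bits. It then sends the ports $p(v)$ in preorder, each in a self-delimiting code of at most $2\log(1+p(v))+1$ bits. This is $O(n)$ bits in all.

For each node of the tree, the agent now knows the sequence of fewer than $n$ ports that leads from that node to $r$. Consider following each of these $n$ sequences from the starting node, stopping early if a port does not exist. We call the $n$ endpoints, which need not be distinct, the {\em candidates}. One of them is $r$. The agent can go to any candidate and back in at most $2n$ moves.

{\em Part 2: a tape.} Suppose that a tape $\xi$ of $\Branch(1)$ traces a tree $Y$ from $r$, with preorder $v_1,\dots,v_n$. Let $P_i$ be the set of ports from $v_i$ to its children. For any node $z$, let $L_i(z)$ be the set of ports at $z$ chosen by row $i$. Thus $L_i(v_i)=P_i$. An agent at $z$ can compute $L_i(z)$ in at most $2n$ moves.

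The sets $P_1,\dots,P_{i-1}$ determine the sequence of ports that leads in $Y$ from $r$ to $v_i$. For a node $c$, let $c(i)$ be the node reached by following this sequence from $c$. Call $c$ {\em $i$-consistent} if
$$P_j\subseteq L_j(c(j))\qquad\mbox{for all } j<i .$$
By induction on $i$, the nodes $c(1),\dots,c(i)$ are then defined, for $i\le n$. The node $r$ is $i$-consistent for every $i$.

An agent at $c$ that knows $P_1,\dots,P_{i-1}$ can test $i$-consistency in $O(n)$ moves. Indeed, whether a port is chosen depends only on the tape and on the degrees at its two ends. So it suffices to walk along the known part of $Y$, starting from $c$.

Let $F_i$ be the set of nodes that are $i$-consistent but not $(i+1)$-consistent. These sets are disjoint, so $\sum_i|F_i|\le n$. For $c\in F_i$ we have $L_i(c(i))\ne P_i$.

Extend the tape by independent uniformly random functions $g_1,\dots,g_n$ from sets of ports to $\{0,1\}^{n+1}$. The {\em $i$-th fingerprint} of a set $P$ consists of the first $|F_i|+1$ bits of $g_i(P)$. Call the extended tape good if $\xi$ traces a tree from $r$ and, for all $i$ and all $c\in F_i$, the sets $P_i$ and $L_i(c(i))$ have different $i$-th fingerprints.

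Given $\xi$, the condition for one $i$ fails with probability at most $|F_i|2^{-|F_i|-1}\le1/2$, independently for different $i$. By Lemma \ref{lem:branch}, a random extended tape is good with probability at least $2^{-16n}$. By $(*)$, the oracle can name a good one with $O(n)$ bits.

{\em Part 3: checks.} For each $i$, the oracle sends $|P_i|$ and $|F_i|$ in unary, followed by the $i$-th fingerprint of $P_i$. This is again $O(n)$ bits in all.

{\em The algorithm.} The agent starts with $i=1$ and the first candidate, and works in rounds while $i\le n$. In a round it goes to the current candidate $c$ and tests whether $c$ is $i$-consistent. If so, it goes to $c(i)$ and computes $L=L_i(c(i))$. If $L$ has the size and the fingerprint announced for $P_i$, it records $L$ as $P_i$ and increases $i$. If any of these tests fails, it passes to the next candidate. The round ends with a return to the starting node.

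We check that every recorded set is correct. Suppose that the earlier ones are correct and that $L$ is recorded. Then $c$ is $i$-consistent, and $c\notin F_i$ because the fingerprint matches. Hence $c$ is $(i+1)$-consistent, so $P_i\subseteq L$. The two sets have the same size, so $L=P_i$.

A candidate equal to $r$ passes all tests, so the agent never runs out of candidates. Every round increases $i$ or discards a candidate. There are thus at most $2n$ rounds, each of $O(n)$ moves, after which the agent knows $P_1,\dots,P_n$.

Finally, the agent attempts the depth-first traversal of $Y$ from each candidate. It retraces its steps after each attempt, and abandons an attempt if a port is missing. This takes $O(n^2)$ moves, and the attempt from $r$ visits all nodes.
\end{proof}

\subsection{Instance oracle}\label{sec:inst}

With $q<1$, the procedure $\Branch(q)$ probes only a fraction of the ports. It pays for this in advice, but only at nodes of degree less than $1/q$. Below, $T$ is an integer, and we write $\ell=\log(n^2/T)$ and $\log^+y=\max(0,\log y)$.

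\begin{lemma}\label{lem:instub}
For $8n\le T\le n^2$, an instance oracle permits exploration in time $T$ with
$$\sum_v\log^+\frac{16m}{T\,d(v)}+O(n)$$
bits of advice. If $32n\le T\le n^2/4$, this is at most $n(\ell-2\log\ell)+O(n)$.
\end{lemma}
\begin{proof}
Let $q=\min(1,T/(16m))$, and let $\Lambda$ be the sum in the statement. Then $8mq+4n\le T$. By Lemma \ref{lem:branch}, a random tape makes $\Branch(q)$ explore the graph in time $T$ with probability at least $2^{-\Lambda-15n-1}$. The parameters $n,m,T,\lceil\Lambda\rceil$ take $O(\log n)$ bits. Applying $(*)$ to the instances with these parameters gives the first statement.

For the second, put $D=16m/T$. If $D\le1$, then $\Lambda=0$ and there is nothing to prove. Otherwise, let $\gamma n$ be the number of nodes of degree at least $D$. At most $\gamma^2n^2$ arcs join two such nodes, and there are at most $2nD$ other arcs. Since $T\ge32n$,
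$$2m\le\gamma^2n^2+2nD\le\gamma^2n^2+m .$$
Hence $m\le\gamma^2n^2$. In particular $\gamma>0$ and $D\le16\gamma^22^\ell$. Only the remaining $(1-\gamma)n$ nodes contribute to $\Lambda$, and each contributes at most $\log D$. With $y=\gamma\ell$, we get
\begin{align*}
\Lambda/n&\le(1-\gamma)(\ell+4+2\log\gamma)\\
&\le\ell-2\log\ell+4+(2\log y-y)+2\gamma\log(1/\gamma).
\end{align*}
The last two terms are at most 1 and 2, respectively.
\end{proof}

This calculation suggests the hard instances. A fraction $1/\ell$ of the nodes should form a clique, and all other nodes should be hidden on its edges.

Fix a graph $H$, a starting node and an order of the nodes. For a set $F$ of edges, obtain $H_F$ by subdividing each edge of $F$ once. The old nodes keep their ports. Port 0 at a new node leads to the earlier of its two neighbors.

\begin{lemma}\label{lem:count}
Let $\cal F$ be a family of sets of $t$ edges of $H$. If advice of at most $b$ bits permits exploration of every $H_F$, $F\in\cal F$, in time $T$, then $|{\cal F}|\le2^{b+1}\binom Tt$.
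\end{lemma}
\begin{proof}
Given $F$, record the advice and the set of $t$ moves at which the agent enters a new node for the first time. From this record we can replay the execution. Whenever the agent takes a port of an edge of $H$ that it has not tried before, the record says whether this edge is subdivided, and so determines what the agent sees. All edges of $F$ are found in this way. Hence different sets $F$ have different records.
\end{proof}

\begin{lemma}\label{lem:instlb}
For $n\le T\le n^2/4$, exploration in time $T$ with an instance oracle requires at least $n(\ell-2\log\ell-4)$ bits of advice. In particular, time $2^{-13}n^2$ requires more than $n$ bits.
\end{lemma}
\begin{proof}
For $\ell<8$ the bound is negative, so assume $8\le\ell\le\log n$. Let $H$ be a clique on $h=\lceil n/\ell\rceil$ nodes, and let $t=n-h$. The clique has $M\ge h^2/4\ge n^2/(4\ell^2)$ edges. Hence
$$\log(M/T)\ge X,\qquad\mbox{where } X=\ell-2\log\ell-2\in[0,\ell].$$
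In particular, $M\ge T\ge t$. Apply Lemma \ref{lem:count} to all sets of $t$ edges. This gives
$$2^{b+1}\ge\binom Mt\Big/\binom Tt\ge(M/T)^t .$$
Therefore $b+1\ge(n-n/\ell-1)X\ge nX-n-\ell$. As $\ell+1\le n$, we get $b\ge n(X-2)$.
\end{proof}

Lemmas \ref{lem:instub} and \ref{lem:instlb} agree in both leading terms.

\begin{theorem}\label{th:inst}
For $T=n^2/k$ with $4\le k\le n/32$, the optimal size of advice for exploration in time $T$ with an instance oracle is $n(\log k-2\log\log k)\pm O(n)$.
\end{theorem}

An error of $O(n)$ bits corresponds to a constant factor in time.

\begin{corollary}
For $\beta\ge C$, the optimal exploration time with $\beta n$ bits from an instance oracle is $\Theta(n+n^2/(\beta^22^\beta))$, with absolute constants.
\end{corollary}
\begin{proof}
Let $\ell=\beta+2\log\beta+a$. For fixed $a$ and large $\beta$, we have $\ell-2\log\ell=\beta+a+o(1)$. If $a$ is a sufficiently negative constant, Lemma \ref{lem:instub} gives time $O(\max(n,n^2/2^\ell))$ with $\beta n$ bits. If $a$ is a sufficiently large constant and $n^2/2^\ell\ge n$, Lemma \ref{lem:instlb} excludes time $n^2/2^\ell$. Time less than $n-1$ is never possible.
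\end{proof}

\section{Exploration of hamiltonian graphs}

A hamiltonian graph can be explored in time $n-1$ with $O(n\log n)$ bits from an instance oracle. With less advice, the hamiltonian cycle changes the required number of bits by at most a constant factor.

\begin{theorem}
Let $n\ge6$ be divisible by 3. Exploring all $n$-node hamiltonian graphs in time $T$ requires at least $\frac n3\log\frac{n^2}{67\,T}-1$ bits from an instance oracle. In particular, advice of size $o(n\log n)$ forces time $n^{2-o(1)}$.
\end{theorem}
\begin{proof}
Let $t=n/3$, let $H$ be a clique on $2t$ nodes, and let $\cal F$ be the family of its perfect matchings. Every $H_F$ is hamiltonian, since the $t$ subdivided edges can be joined into a cycle by other edges of the clique. We have $|{\cal F}|\ge t!\ge(t/e)^t$ and $\binom Tt\le(eT/t)^t$. Lemma \ref{lem:count} gives $b+1\ge t\log(t^2/(e^2T))$, and $9e^2<67$.
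\end{proof}

\section{Conclusion}

Between $Cn^2\log n$ and $n^4$, the two oracles need the same advice, up to $O(\log\log n)$ bits. With $Cn$ bits, both have optimal time $\Theta(n^2)$. With more advice, the optimal time for an instance oracle is now known up to a constant factor.

For time $O(n^2)$ with an unrestricted constant, our bounds leave the advice between $2\log n-O(1)$ and $O(n)$, for both oracles. Since $O(\log n)$ bits give time $O(n^2\log n)$, a polynomial lower bound would have to detect a single logarithmic factor in time. Our algorithms also rely on exhaustive search for their lists of tapes, and we do not know how to match the bounds with efficient local computation. The sharpest remaining question is whether $o(n)$ bits of advice permit exploration in time $O(n^2)$.

\end{document}
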